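\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gen}{\mathfrak{g}}
\newcommand{\hh}{\hat h_\phi}
\newcommand{\mphi}{\langle\phi\rangle}
\newcommand{\PGL}{\operatorname{PGL}}

\begin{document}
\title[Uniform Zsigmondy bounds over function fields]{Uniform Zsigmondy bounds, cross-ratios,\\ and canonical heights over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

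\begin{abstract}
Let $K$ be a function field of one variable, of any characteristic, and let $\phi\in K(x)$ be a non-isotrivial map for which zero is not exceptional. We bound the elements of the Zsigmondy set $\cZ(\phi,b)$, for all wandering $b\in\PP^1(K)$, in terms of the degree of $\phi$, the genus of $K$, and an unavoidable term measuring the choice of coordinate. For monic centered polynomials of degree prime to the characteristic, the bound depends on the degree and the genus alone. When $K$ is global and zero is not periodic, we also show that $\cZ(\phi,b)\subseteq\{1,2,3\}$ for all but finitely many $b$, and that $3$ is best possible.
\end{abstract}
\maketitle

\section{Introduction}
Let $\phi$ be a rational map over a field $K$ with a product formula, and let $b\in\PP^1(K)$ be wandering, that is, have infinite orbit. By analogy with the theorems of Bang and Zsigmondy \cite{Zsig}, one expects that from some point on, every term $\phi^n(b)$ has a prime factor dividing no earlier term. In this paper we ask how that point depends on $\phi$ and $b$ when $K$ is a function field.

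Throughout, $K$ is the function field of a smooth, projective, geometrically connected curve of genus $\gen$ over a perfect field $k$ of characteristic $p\geq0$. The map $\phi\in K(x)$ has degree $d\geq2$ and separable degree $d_s$. A place $v$ is a \emph{primitive prime divisor} of a term $z_n\neq0$ of a sequence in $\PP^1(K)$ if
\[v(z_n)>0\quad\text{and}\quad v(z_m)\leq0\ \text{ for all }1\leq m<n\text{ with }z_m\neq0,\]
where $v(\infty)=-\infty$. The \emph{Zsigmondy set} $\cZ(\phi,b)$ consists of the $n\geq1$ for which $\phi^n(b)$ has no such divisor. A point $a$ is \emph{exceptional} if $\phi^{-2}(a)=\{a\}$. A map, or a finite subset of $\PP^1(\bar K)$, is \emph{isotrivial} if a change of coordinate over $\bar K$ makes it defined over $\bar k$.

Our starting point is a theorem of Hindes \cite[Theorem 1(2)]{Hindes}. Suppose that $k$ is finite, that $\phi$ is a polynomial for which $0$ is not periodic, and that some curve $Y^\ell=\phi^m(X)$ is non-isotrivial of genus at least two. Hindes bounds the elements of $\cZ(\phi,b)$ in terms of $\phi$, $K$ and the poles of $b$, and shows that $\#\cZ(\phi,b)$ has average zero over the $S$-integers $\cO_{K,S}$. After work of Hindes and Jones \cite{HJ}, Carney, Hindes and Tucker \cite{CHT} proved the finiteness of $\cZ(\phi,b)$ for non-isotrivial polynomials in characteristic $p$. In characteristic zero, finiteness is due to Gratton, Nguyen and Tucker \cite{GNT}. Bounds that are uniform in the map have been obtained in special families, notably for critical orbits of $x^d+c$; see \cite{Hindes,Krieger}. The closest result to ours is that of Looper \cite{Looper}, who treats all basepoints for a family of unicritical polynomials over a number field, assuming the $abc$ conjecture (and more when $d=2$).

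We prove an unconditional bound for all non-isotrivial rational maps, including wildly ramified and inseparable ones. Some dependence on the coordinate must remain, since a rescaling can destroy the primitive divisors of any finite number of terms. We measure it by a variant of Looper's height ratio that takes Frobenius into account.

\begin{definition}
For a non-constant $P\in\PP^m(K)$, let $h(P)$ be its height, and let $q(P)$ be the largest power $q$ of $p$ such that $P$ is defined over $K^q$ (with $q(P)=1$ if $p=0$). Put $h_s(P)=h(P)/q(P)$. We regard $\phi$ as a point of $\PP^{2d+1}(K)$. The moduli space $\mathrm{M}_d$ of maps of degree $d$ is affine and of finite type over $\mathbb Z$ by \cite{SilM}; we fix an embedding in affine space and write $\mphi\in\mathrm{M}_d(K)$ for the class of $\phi$. For non-isotrivial $\phi$, set
\[\rho(\phi)=h_s(\phi)/h_s(\mphi).\]
\end{definition}

A purely inseparable map is conjugate to $x^d$, as one sees by moving three fixed points to $0,1,\infty$. Hence non-isotrivial maps have $d_s\geq2$.

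\begin{thm}\label{thm:main}
There is a constant $N(d,\gen)$ with the following property. If $\phi\in K(x)$ is non-isotrivial and $0$ is not exceptional, then for every wandering $b\in\PP^1(K)$, every $n\in\cZ(\phi,b)$ satisfies
\[n\leq N(d,\gen)+2\log_{d_s}\rho(\phi).\]
\end{thm}

The constant is independent of $b$, of the places of bad reduction, of $k$ and of $p$. The factor $2$ cannot be replaced by any number less than $1$, and the dependence on $\gen$ is necessary; see Remark \ref{rem:sharp}. Moreover, $\rho$ is bounded on any family of normal forms (Remark \ref{rem:families}), so on such a family the bound is completely uniform. For polynomials we can also let the target move.

\begin{thm}\label{thm:poly}
Suppose that $p\nmid d$, and let $\phi(x)=x^d+c_{d-2}x^{d-2}+\dots+c_0\in K[x]\smallsetminus k[x]$. Let $a,b\in K$ with $b$ wandering. If the $n$-th term of the sequence $\phi^n(b)-a$ has no primitive prime divisor, then
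\[\frac{d^n}{n}\leq C(d,\gen)\Big(1+\frac{h(a)}{h(\phi)+h(b)}\Big).\]
In particular, the elements of $\cZ(\phi,b)$ are bounded in terms of $d$ and $\gen$ only.
\end{thm}

The choice $a=\phi^n(b)-1$ shows that this is sharp apart from the factor $n$ and the constant. For a fixed map, we replace the statement that $\cZ(\phi,b)$ is empty on average by a finiteness theorem.

\begin{thm}\label{thm:avg}
Let $k$ be finite. Suppose that $0$ is not periodic for $\phi\in K(x)$ and that some set $\phi^{-m}(0)$ is non-isotrivial; the latter holds whenever $\phi$ is non-isotrivial.
\begin{enumerate}
\item There are only finitely many pairs $(b,n)$ with $b\in\PP^1(K)$ wandering, $n\geq4$ and $n\in\cZ(\phi,b)$. The number $4$ cannot be lowered.
\item Let $b$ range over the wandering points of $\PP^1(K)$ if $\#\phi^{-1}(0)\geq2$, or over those of $\cO_{K,S}$ if $\phi$ is a polynomial and $S$ is a finite non-empty set of places. Then, for some $r\geq0$,
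\[\sum_{h(b)\leq B}\#\cZ(\phi,b)=O(B^r).\]
\end{enumerate}
\end{thm}

The number of terms in this sum grows exponentially with $B$. The hypotheses of Theorem \ref{thm:avg} follow from those of \cite[Theorem 1(2)]{Hindes}; see Remark \ref{rem:hindes}. We prove nothing about number fields, and we do not control the multiplicities of the primitive divisors.

There are two main ingredients. The first is that four backward steps always suffice to produce a non-constant cross-ratio. This makes uniform the theorem of \cite{CHT} that $\phi^{-m}(a)$ is eventually non-isotrivial, and it lets us apply Mason's inequality \cite{Mason} with control of inseparability. The second is a lower bound for the canonical height $\hh(b)$, of the kind predicted by the dynamical Lang conjecture \cite[Conjecture 4.98]{SilD}. We prove it in Section 3, by showing that a long string of small points in an orbit would satisfy a differential equation. That proof uses a limiting argument, so our constants $N(d,\gen)$ and $C(d,\gen)$ are not explicit.

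\section{Primitive prime divisors and cross-ratios}
We use the following conventions in this section.
\begin{itemize}
\item $k$ is algebraically closed, except when we count points. Extending constants changes neither heights, nor the genus, nor Zsigmondy sets.
\item Heights on $\bar K$ are normalized relative to $K$, and constants implied by $\ll$ depend only on $d$.
\item Two points \emph{meet} at a place if they have the same reduction there.
\item $K_q=(K^{\mathrm{sep}})^q$ for $q\in p^{\mathbb Z}$, with only $q=1$ allowed if $p=0$. For a non-constant point or finite set $P$ over $\bar K$, we let $q(P)$ be the largest $q$ such that $P$, or every point of $P$, is defined over $K_q$. This extends the earlier definition.
\end{itemize}
We recall that $|\hh-h|\ll h(\phi)$ on $\PP^1(\bar K)$. By considering the resultant over $K^{q(\phi)}$, one sees that $\phi$ has at most $2d\,h_s(\phi)$ places of bad reduction. If $y$ has degree $e$ over $K_q$, then its minimal polynomial is $(X-y)^e$ and $y\in K_{q/e}$. Finally, if $[L:K]\ll1$ and $x\neq y\in\PP^1(L)$ are defined over $K_q$, then
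\begin{equation}\label{meet}
\#\{\text{places of $L$ at which $x$ and $y$ meet}\}\ll (h(x)+h(y))/q.
\end{equation}
Indeed, the local intersection numbers add up to $[L:K](h(x)+h(y))$, and they are divisible by $q$ when $q\geq1$.

We begin with three lemmas. The first is in the spirit of Voloch's use of non-constant cross-ratios \cite{Voloch}.

\begin{lemma}\label{lem:abc}
Let $Y\subset\PP^1(K)$ be a finite set containing three constant points, and suppose that $H=\max_{y\in Y}h(y)>0$. Then some cross-ratio of four distinct points of $Y$ takes a value in $\{0,1,\infty\}$ at no fewer than $H/(2q(Y))-2\gen$ places.
\end{lemma}
\begin{proof}
We may assume that $0,1,\infty\in Y$. Replacing $K$ by $K^{q(Y)}$, which has the same genus and the same places, we may assume that $q(Y)=1$. Choose $y_1,y_2\in Y$ with $h(y_1)=H$ and $dy_2\neq0$. One of the cross-ratios $u=y_1,\ y_2,\ y_1/y_2$ satisfies both $du\neq0$ and $h(u)\geq H/2$. The Riemann--Hurwitz formula gives $\#u^{-1}\{0,1,\infty\}\geq h(u)+2-2\gen$.
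\end{proof}

\begin{lemma}\label{lem:constr}
Let $V\subseteq\mathbb A^m\times\mathbb A^1$ be constructible over $\mathbb Z$. Suppose that for each point $(u,y)$ of $V$ in an algebraically closed field, $y$ is algebraic over the field generated by $u$. Then there is a constant $C_V$ such that every $(u,y)\in V(\bar K)$ with $y\notin k$ satisfies $h(y)\leq C_Vh(u)$ and $q(u)\leq C_Vq(y)$.
\end{lemma}
\begin{proof}
As $P$ runs over $\mathbb Z[U,Y]$, the constructible sets $\{P(u,y)=0,\ P(u,Y)\not\equiv0\}$ cover $V$. The constructible topology is compact, so finitely many of them suffice. Thus $y$ is a root of a non-zero polynomial of bounded degree, whose coefficients are polynomials of bounded degree in $u$. Both inequalities follow.
\end{proof}

\begin{lemma}\label{lem:four}
Let $F\subseteq\Omega$ be algebraically closed fields, let $\phi\in\Omega(x)$ have $d_s\geq2$, and let $a$ be non-exceptional. If $\phi^{-4}(a)\subset\PP^1(F)$, then either $\phi\in F(x)$, or $\phi$ is conjugate to $x^{\pm d}$ or to an additive polynomial with coefficients in $F$.
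\end{lemma}
\begin{proof}
Put $A_i=\phi^{-i}(a)$, and let $\cR$ be the finite non-empty set of points at which the local degree of $\phi$ exceeds $d/d_s$. A \emph{circle} is a set $\Gamma=\sigma(\PP^1(F))$ with $\sigma\in\PGL_2(\Omega)$. Three distinct points lie on a unique circle. Call $\Gamma$ \emph{good} if $\phi\circ\sigma=\tau\circ\psi$ for some $\tau\in\PGL_2(\Omega)$ and $\psi\in F(x)$. In that case $\cR\subset\Gamma$, the image $\phi(\Gamma)$ is a circle, and $\phi^{-1}(\phi(\Gamma))=\Gamma$. A circle containing two fibers of $\phi$ is good, since a rational function is determined up to a scalar by its divisor. Set $\Gamma_4=\PP^1(F)$ and $\Gamma_{i-1}=\phi(\Gamma_i)$, so that $A_i\subset\Gamma_i$.

Suppose first that $\#A_2=1$. The points of $A_2$, $A_1$ and $\{a\}$ are distinct because $a$ is not exceptional. In the coordinate in which they are $0,\infty,1$, we have $\phi=1+c/x^d$. Then $A_3=\{w:w^d=-c\}$ has $d_s\geq2$ elements, so $\Gamma_4$ is good. The circle $\Gamma_3$ contains $A_3$ and $\phi(\cR)=\{\infty,1\}$. Therefore $(\zeta w-1)/(w-1)\in\PP^1(F)$ for some $w\in A_3$ and some root of unity $\zeta\neq1$, whence $c\in F$. Now $A_4\cup\{0\}$ consists of at least three points of $\Gamma_4$, all $F$-rational in the new coordinate. So the change of coordinate is defined over $F$, and $\phi\in F(x)$.

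Suppose now that $\#A_2\geq2$ and $\phi\notin F(x)$. Then $\Gamma_4$ and $\Gamma_3$ are good and distinct. Conjugating over $F$, we may assume that $\infty\in\cR\subseteq\Gamma_3\cap\Gamma_4$. We can then write $\phi=\tau\circ\psi$ with $\psi\in F(x)$ and $\tau$ affine. Let $G$ be the algebraic group of affine maps $\gamma$ with $\psi\circ\gamma\in\PGL_2\circ\,\psi$. Since $\Gamma_3$ is good, $\psi\circ\tau\in\PGL_2\circ\,\psi_1$ for some $\psi_1\in F(x)$, so the coset $G\tau$ is defined over $F$. Each of its components has an $F$-point. Absorbing such a point into $\psi$, we may assume that $\tau$ lies in the identity component $G^0$.

As $\tau$ is not defined over $F$, we have $\dim G^0>0$. The group $G^0$ permutes the fibers of $\psi$, and $d_s\geq2$, so it is not doubly transitive on $\mathbb A^1$. After an affine conjugation over $F$, it is therefore the group of scalings or the group of translations; write $*$ for its law. The general fibers of $\psi$ are then the cosets of a finite subgroup. Hence
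\[\phi(x)=\theta*\nu(P(x)),\qquad\Gamma_3=\theta*\PP^1(F),\]
where $\theta\notin F$, $\nu\in\PGL_2(F)$, and $P$ is $x^d$ or an additive polynomial over $F$, respectively. Moreover $\Gamma_3\cap\Gamma_4=\cR$, and this set is $\{0,\infty\}$ or $\{\infty\}$.

If $\#A_1=1$, then $A_1\subseteq\cR\subset\Gamma_3$, so $A_2\subset\Gamma_4\cap\Gamma_2$. Being a fiber with more than one point, $A_2$ avoids $\cR$. We obtain $f=\theta*\nu(P(\theta*f'))$ with $f\in F\smallsetminus\cR$ and $f'\in\PP^1(F)$. So $\nu(P(\theta*f'))$ has degree one in the transcendental $\theta$. This is impossible, as its degree is $0$ or $d$.

Thus $\#A_1\geq2$ and $\Gamma_2$ is good. It follows that $\phi^{-1}(\cR)\subseteq\phi^{-1}(\Gamma_2\cap\Gamma_3)=\cR$. Hence $\phi=cx^{\pm d}$, or $\phi=cP(x)+c'$ with $c\in F$. Moving a fixed point to $1$ or to $0$ finishes the proof.
\end{proof}

The next estimate underlies all three theorems. Its proof uses the familiar observation that a non-primitive prime divides an early term in the orbit of $b$ or in the orbit of $0$; compare \cite{GNT,Hindes}.

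\begin{proposition}\label{prop:key}
Let $1\leq j\leq7$, and let $A\subseteq\phi^{-j}(0)$ be a non-isotrivial set such that every $\alpha\in A$ satisfies
\begin{equation}\label{first}
\phi^i(\alpha)\neq0\ \ (0\leq i<j),\qquad \alpha\neq\phi^i(0)\ \ (i\geq0).
\end{equation}
Let $\sigma$ be a M\"obius map sending three points of $A$ to constants, and put $\kappa=\max\{1,q(\sigma A)/q(\phi)\}$. If $b\in\PP^1(K)$, $n\geq j$ and $n\in\cZ(\phi,b)$, then
\[d_s^{\,n}\,\hh(b)\ll\kappa\,(n+\kappa+\gen)\,h(\phi).\]
\end{proposition}
\begin{proof}
Since $A$ is non-isotrivial, $d_s\geq2$ and $h_s(\phi)\geq1$. We may assume that $\hh(b)>0$. Write $x_m=\phi^m(b)$. If $x_n=0$, then $d^n\hh(b)=\hh(0)\ll h(\phi)$, so we also assume that $x_n\neq0$.

Let $q_m$ be the largest $q$ such that both $\phi$ and $x_m$ are defined over $K_q$. Then $q_m\leq q_{m+1}\leq q(\phi)$. The point $x_m$ has degree $q_{m+1}/q_m$ over $K_{q_{m+1}}$, and the divisor $\phi^*(x_{m+1})$ is defined over that field. Hence $q_{m+1}/q_m$ is at most the local degree of $\phi$ at $x_m$. This local degree equals $d/d_s$ for all but at most $2d$ values of $m$. Setting
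\[T_m=d^m\hh(b)/q_m,\qquad U=d_s^{-n}\,T_n\,h(\phi)/\hh(b),\]
we deduce, for $0\leq m\leq n$, that
\begin{equation}\label{TU}
T_m\ll d_s^{\,m-n}T_n,\qquad h(\phi)/q_m\ll U,\qquad d^mh_s(\phi)\leq d_s^{\,m}U.
\end{equation}
The second inequality follows from the first with $m=0$, and the third from $q_n\leq q(\phi)$.

Let $L=K(A)$, so that $[L:K]\ll1$. The map $\sigma$ and the points $\phi^i(\alpha)$, for $\alpha\in A$ and $i\leq j$, have height $\ll h(\phi)$ and are defined over a field $K_q$ with $q\gg q(\phi)$. The field $L$ is purely inseparable over $K^{q(\phi)}(A)$, so the two have the same genus. Castelnuovo's inequality \cite[Theorem 3.11.3]{Stich}, applied once for each point of $A$, shows that this genus is $\ll\gen+h_s(\phi)\ll(1+\gen)U$.

Put $z=x_{n-j}$ and $Y=\sigma(A\cup\{z\})$. We have $q(Y)\leq q(\sigma A)\leq\kappa\,q(\phi)$. Since $z=\sigma^{-1}(\sigma z)$,
\[q_n\geq q_{n-j}\gg\min\{q(Y),q(\phi)\}\geq q(Y)/\kappa.\]
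Also $d^n\hh(b)\ll h(\sigma z)+h(\phi)$. Now apply Lemma \ref{lem:abc} to $Y$ over $L$. At each place that it provides, two points of $A\cup\{z\}$ meet. By \eqref{meet}, two points of $A$ meet at $\ll U$ places, and $\phi$ has bad reduction at $\ll U$ places. Therefore
\begin{equation}\label{lower}
T_n/\kappa\ll\#\mathcal W+(1+\gen)U,
\end{equation}
where $\mathcal W$ is the set of places of $L$ of good reduction at which $z$ meets some $\alpha\in A$.

At such a place $x_n$ meets $0$. Since $n\in\cZ(\phi,b)$, so does some $x_m\neq0$ with $1\leq m<n$. We bound the number of places of $\mathcal W$ belonging to a given $m$ in two ways. First, it is $\ll h(x_m)/q_m\ll d_s^{\,m-n}T_n+U$, by \eqref{meet} and \eqref{TU}. Second, $\alpha$ meets $\phi^{n-j-m}(0)$ if $m\leq n-j$, and $\phi^{m-n+j}(\alpha)$ meets $0$ if $m>n-j$. By \eqref{first} these are pairs of distinct points, so the number is also $\ll d^{n-m}h_s(\phi)\leq d_s^{\,n-m}U$. Given $l\geq0$, we use the first bound for $m\leq n-l$ and the second for $m>n-l$. Then \eqref{lower} becomes
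\[T_n/\kappa\ll d_s^{-l}T_n+(n+\gen+d_s^{\,l})U.\]
We can choose $l$ with $d_s^{\,l}\ll\kappa$ so that the first term on the right is absorbed by the left side. Thus $T_n\ll\kappa(n+\gen+\kappa)U$, which is the assertion.
\end{proof}

We also need the following height bound, whose proof occupies Section 3.

\begin{theorem}\label{thm:height}
There is a constant $c(d,\gen)>0$ such that $\hh(b)\geq c(d,\gen)\,h(\mphi)$ for all non-isotrivial $\phi\in K(x)$ of degree $d$ and all wandering $b\in\PP^1(K)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
There is a non-periodic point in $\phi^{-i}(0)$ for some $0\leq i\leq3$. Otherwise each of these sets is a single point, because $\phi$ is injective on periodic points. By Riemann--Hurwitz at most two fibers of $\phi$ are single points, so two of $0,\phi^{-1}(0),\phi^{-2}(0)$ coincide, and $0$ is exceptional.

Take such a point $\alpha_0$ with $i$ minimal, and put $A=\phi^{-4}(\alpha_0)$ and $j=i+4$. Then \eqref{first} holds, and $A$ is non-isotrivial by Lemma \ref{lem:four}. Choose $\sigma$ as in Proposition \ref{prop:key}, with $\infty\notin\sigma A$.

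Consider the pairs $(u,y)$ in which $u\in\mathbb A^{d^4}$ lists the set $\psi^{-4}(a)$ and $y$ is a coordinate of $\langle\psi\rangle$, for some $\psi$ of degree $d$ and separable degree at least two, and some non-exceptional $a$. By Chevalley's theorem they form a constructible set over $\mathbb Z$. It satisfies the hypothesis of Lemma \ref{lem:constr}, by Lemma \ref{lem:four} with $F$ the algebraic closure of the field generated by $u$. Taking $\psi=\sigma\phi\sigma^{-1}$, we obtain $q(\sigma A)\ll q(\mphi)$.

Since $q(\phi)\leq q(\mphi)$ and $h(\mphi)\ll h(\phi)$, it follows that
\[\kappa\ll\kappa\,h(\phi)/h(\mphi)\ll\rho,\qquad\text{where }\rho=\rho(\phi).\]
For $n\geq7$ in $\cZ(\phi,b)$, Proposition \ref{prop:key} and Theorem \ref{thm:height} now give $d_s^{\,n}\leq C\rho(n+\rho)$, with $C$ depending only on $d$ and $\gen$. As $n\leq2d_s^{\,n/2}$ and $\rho\gg1$, the ratio $d_s^{\,n/2}/\rho$ is bounded in terms of $d$ and $\gen$ for all $n\in\cZ(\phi,b)$.
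\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Suppose that a conjugate $\sigma\phi\sigma^{-1}$ of a monic centered polynomial of degree prime to $p$ is defined over an algebraically closed subfield $F$. Then $\sigma$ and $\phi$ are defined over $F$. Indeed, after a further conjugation over $F$ we may assume that $\sigma(\infty)=\infty$ and that $\sigma\phi\sigma^{-1}$ is monic and centered, which forces $\sigma(x)=\zeta x$ with $\zeta^{d-1}=1$.

It follows that our $\phi$ is non-isotrivial, and that $h(\phi)\ll h(\mphi)$ by Lemma \ref{lem:constr}. Theorem \ref{thm:height} and the bound $|\hh-h|\ll h(\phi)$ then give $\hh(b)\geq c'(d,\gen)(h(\phi)+h(b))$.

The point $a$ is not exceptional, since $\phi$ is not conjugate to $x^d$. Construct $A$ and $\sigma$ as in the previous proof, for the map $\phi_a(x)=\phi(x+a)-a$. Among monic centered polynomials of degree prime to the characteristic that are not conjugate to $x^{\pm d}$, only the first alternative of Lemma \ref{lem:four} can occur. By the first paragraph, $a$ and the $c_i$ are then algebraic over the field generated by $\sigma A$. Lemma \ref{lem:constr} gives $q(\sigma A)\ll q(\phi_a)$, that is, $\kappa\ll1$. Since $h(\phi_a)\ll h(\phi)+h(a)$ and $d_s=d$, the theorem follows from Proposition \ref{prop:key} applied to $\phi_a$ and $b-a$.
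\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:avg}]
Every iterated fiber of $x^{\pm d}$, or of an additive polynomial over $\bar k$, is isotrivial. So Lemma \ref{lem:four} shows that $A=\phi^{-4}(0)$ is non-isotrivial as soon as $\phi$ or some $\phi^{-m}(0)$ is. Since $0$ is not periodic, \eqref{first} holds with $j=4$. By Proposition \ref{prop:key}, the quantity $2^n\hh(b)/n$ is bounded over the pairs in (1). By Northcott's theorem there are finitely many such $b$. Each has $\hh(b)>0$, and so occurs with finitely many $n$.

To see that $4$ is best possible, let $K=\mathbb F_p(t)$ with $p$ odd, and put
\[\psi(x)=1-\frac{t^2}{x^2},\qquad\tau(x)=\frac{t\,(x-1)}{(t-1)^2},\qquad\phi=\tau\psi\tau^{-1},\qquad y_i=t\,\frac{1+t^i}{1-t^i}\quad(i\geq1).\]
The critical orbit $0,\infty,1,1-t^2,\dots$ shows that $\psi$ is non-isotrivial. This orbit lies in $\PP^1(\mathbb F_p(t^2))$ and so misses $\psi^{-3}(1)=\{\pm t\}$. Hence $0$ is not periodic for $\phi$. Let $b_i=\tau(y_i)$, which is wandering for large $i$. Since $(y_i-t)/(y_i+t)=t^i$, the term $\phi^3(b_i)$ has no zero away from $t=0,\infty$. Both of these places are zeros of $\phi(b_i)$. Thus $3\in\cZ(\phi,b_i)$ for all $i$.

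For (2), it remains to count the $b$ with $n\in\cZ(\phi,b)$ and $\phi^n(b)\neq0$, for a fixed $n\leq3$. A zero of such a $\phi^n(b)$ is a place of bad reduction or a zero of $\phi(0)$ or $\phi^2(0)$. So $b$ meets $\phi^{-n}(0)$ only above a fixed finite set of places. Choose distinct $\alpha,\alpha'\in\phi^{-n}(0)$ in the first case, and $\alpha\in\phi^{-n}(0)$ and $\alpha'=\infty$ in the second. A M\"obius map with zero $\alpha$ and pole $\alpha'$ sends all these $b$ into the group of $S'$-units of $K(\alpha,\alpha')$, for a fixed finite set $S'$. This group has $O(B^{\#S'})$ elements of height at most $B+O(1)$.
\end{proof}

\begin{remark}\label{rem:hindes}
Let $\phi$ be a polynomial with $0$ not periodic and every $\phi^{-m}(0)$ isotrivial. Then $\phi$ is purely inseparable, or Lemma \ref{lem:four} applies to a conjugate of $\phi$ with $F=\bar k$. In each case the sets $\phi^{-m}(0)\cup\{\infty\}$ are isotrivial, and hence so are all the curves $Y^\ell=\phi^m(X)$. Thus Theorem \ref{thm:avg} covers every map in \cite[Theorem 1(2)]{Hindes}. The definition of primitivity in \cite{Hindes} asks that $v(\phi^m(b))=0$ for $m<n$. Our proofs produce primitive divisors of good reduction, and for polynomials the two definitions agree at such places.
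\end{remark}

\begin{remark}\label{rem:sharp}
Let $\psi=x^d+t$ over $k(t)$ with $p\nmid d$. Put $u=\prod_{m=1}^n\psi^m(0)$ and $\phi(x)=u\,\psi(x/u)$. Then $\{2,\dots,n\}\subseteq\cZ(\phi,0)$, while $\rho(\phi)\leq h(\phi)\ll d^n$. So even the cardinality of $\cZ(\phi,b)$ can be as large as $\log_d\rho(\phi)-O(1)$, with $n$ arbitrarily large. Next, if $\psi^n(b)=1$, then $n\in\cZ(\psi,b)$ over $K=k(t,b)$. As $\rho(\psi)$ is unchanged by field extension, the bound must also depend on $\gen$.
\end{remark}

\begin{remark}\label{rem:families}
Let $V$ be a constructible family of maps of degree $d$, defined over $\mathbb Z$, which meets each conjugacy class in a finite set. By Lemma \ref{lem:constr}, both $h(\phi)/h(\mphi)$ and $q(\mphi)/q(\phi)$ are bounded on the non-isotrivial members of $V(K)$. So Theorem \ref{thm:main} gives a bound depending only on $V$ and $\gen$.
\end{remark}

Although the largest exceptional index in Theorem \ref{thm:poly} must depend on $a$, we expect that the number of such indices does not. We have not been able to prove this.

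\begin{conjecture}
In the setting of Theorem \ref{thm:poly}, the number of terms $\phi^n(b)-a$ without a primitive prime divisor is bounded in terms of $d$ and $\gen$.
\end{conjecture}

\section{Canonical heights and differential equations}
We now prove Theorem \ref{thm:height}, still with $k$ algebraically closed. As in Baker's finiteness theorem \cite{BakerF}, we study small points through Green's functions. We show that such points cluster deeply at the bad places, and that the clustering forces a differential equation. The special role of Riccati equations goes back to Osgood \cite{Osgood}, and appears in dynamics in \cite{HJ}. For related uniformity theorems in characteristic zero, see Ji and Xie \cite{JX} and, for abelian varieties, Looper and Yap \cite{LY}.

Fix a place $v$, with completion $K_v$, and let $\cO$ be the valuation ring of $\bar K_v$. We scale homogeneous coordinates of points, and a homogeneous lift $F=(F_0,F_1)$ of $\phi$, to have minimal valuation $0$. Put
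\[\lambda(x,y)=v(x_0y_1-x_1y_0),\qquad r=v(\operatorname{Res}F),\qquad e(x)=\min_iv(F_i(x_0,x_1))\in[0,r].\]
The \emph{disc of level} $s>0$ about $x$ is $D(x,s)=\{y\in\PP^1(\bar K_v):\lambda(x,y)\geq s\}$. The discs of a given level partition $\PP^1(\bar K_v)$. We have
\begin{equation}\label{lip}
\lambda(\phi(x),\phi(y))\geq\lambda(x,y)-2r,
\end{equation}
and if $\phi$ is inseparable, the right side can be replaced by $p\lambda(x,y)-2r$. The Green's function of $\phi$ is
\[g(x,y)=\lambda(x,y)-G(x)-G(y)+\frac r{d(d-1)},\qquad G(x)=\sum_{n\geq0}\frac{e(\phi^n(x))}{d^{n+1}},\]
so $|g-\lambda|\leq2r$. We add a subscript $v$ when the place varies; note that $\sum_vr_v=2d\,h(\phi)$. We use the following facts; see \cite{BakerF} and \cite[\S10.2]{BR} for the first three, and \cite[Theorem 1.1]{BakerG} for the last.
\begin{enumerate}
\item[(G1)] The function $g$ is unchanged by a change of coordinate.
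\item[(G2)] $g(\phi(x),y)=\sum_{\phi(y')=y}g(x,y')$, counting multiplicities.
\item[(G3)] $\sum_vg_v(x,y)=\hh(x)+\hh(y)$ for distinct $x,y\in\PP^1(K)$.
\item[(G4)] $\sum_{i\neq j}g(z_i,z_j)\geq-C_\phi\,n\log n$ for distinct $z_1,\dots,z_n\in\PP^1(\bar K_v)$.
\end{enumerate}
For a set $X$ of $N$ points, a finitely supported signed measure $\nu$, and $T>0$, define
\[\cE(X)=\frac1{N^2}\sum_{x\neq y\in X}g(x,y),\qquad I_T(\nu)=\iint g^T\,d\nu\,d\nu,\]
where $g^T$ is obtained from $g$ by replacing $\lambda$ with $\min\{\lambda,T\}$. Let $\nu_0$ be the uniform probability measure on $X$, and let $\nu_n=d^{-n}(\phi^n)^*\nu_0$. Using $g^T\leq g$ and (G2) over pairs of distinct points of $X$, and $g^T\leq T+2r$ for the remaining terms, we get
\begin{equation}\label{pull}
I_T(\nu_n)\leq d^{-n}\cE(X)+(T+2r)/N.
\end{equation}

\begin{lemma}\label{lem:energy}
Let $m$ and $T$ be positive integers with $T\geq2mr$. Then $I_T(\nu)\geq-2^{1-m}r$ for every finitely supported probability measure $\nu$ with rational weights. Consequently $\cE(X)\geq-\epsilon_Nr$, where $\epsilon_N$ depends only on $N$ and decreases to $0$.
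\end{lemma}
\begin{proof}
We have $e(x)=e(y)$ when $\lambda(x,y)\geq r$. So by \eqref{lip}, $G$ varies by at most $2^{-m}r$ on a disc of level $T$. For large and sufficiently divisible $n$, replace each $x$ in the support of $\nu$ by $n\nu(x)$ points $\tilde x\in D(x,T)$. Since $k$ is infinite, we can arrange that any two of the $n$ new points have $\lambda\leq T$. Then $g(\tilde x,\tilde y)\leq g^T(x,y)+2^{1-m}r$. Apply (G4) and let $n\to\infty$. The last claim is trivial if $r=0$. Otherwise it follows from \eqref{pull}, with $\epsilon_N=\min_m(2^{1-m}+(2m+2)/N)$.
\end{proof}

Fix a non-zero $k$-derivation $x\mapsto x'$ of $K$. We write $\phi_x$ for the derivative of $\phi$ in $x$, and $\phi_t$ for the result of applying the derivation to the coefficients, so that $\phi(z)'=\phi_x(z)z'+\phi_t(z)$.

\begin{lemma}\label{lem:poles}
Let $W\neq0$ be a rational function over an extension of $K$, and let $m\geq1$. If
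\begin{equation}\label{W}
W\circ\phi=\phi_x^m\,W,
\end{equation}
then $W$ is a polynomial of degree at most $2m$. The same conclusion holds with $m=1$ if $W\circ\phi=\phi_xW+\phi_t$.
\end{lemma}
\begin{proof}
View $W$ as a rational section of $\mathcal T^{\otimes m}$, where $\mathcal T$ is the tangent bundle of $\PP^1$, and let $\pi$ be the degree of its polar divisor. Both equations are identities between sections of $\phi^*\mathcal T^{\otimes m}$. The left side has $d\pi$ poles. The right side has at most $\pi$, since the tangent map of $\phi$ and the section $\phi_t$ of $\phi^*\mathcal T$ are regular. So $\pi=0$.
\end{proof}

The next proposition is the local part of the argument. Step 2 of its proof is a discrete version of the theorem of Favre and Rivera-Letelier \cite{FRL} that the equilibrium measure has no atoms unless $\phi$ has potentially good reduction.

\begin{proposition}\label{prop:local}
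Given $d$ and positive integers $r_0$ and $R$, there is an integer $M$ with the following property. Suppose that $r\leq r_0$ and that $\phi$ does not have potentially good reduction at $v$. Let $X\subset\PP^1(K_v)$ be finite, with $\#X\geq M$ and $\cE(X)\leq1/M$.
\begin{enumerate}
\item Some $M$ discs of level $R$ cover at least half of $X$.
\item If $X$ consists of consecutive points of an orbit, then $\phi$ is separable, and \eqref{W} has no solution $W\in\bar K_v(x)^*$ with $1\leq m\leq R$.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that there is a counterexample for every $M$, and fix a non-principal ultrafilter on the indices $M$. All objects below, including the field, depend on $M$. Assertions about them are meant for a set of $M$ in the ultrafilter, and \emph{bounded} means bounded independently of $M$. In particular, a bounded integer may be treated as constant. Put $\mu_n(Y)=\lim\nu_n(Y)$ and $\mu=\mu_0$. These set functions are finitely additive.

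\emph{Step 1: comparing $\nu_n$ with $\nu_0$.} For any finitely supported signed measure $\nu$,
\[\iint\min\{\lambda,T\}\,d\nu\,d\nu=\int_0^T\sum_{D\text{ of level }s}\nu(D)^2\,ds.\]
This equals $I_T(\nu)$ if $\nu$ has total mass zero. By \eqref{pull} and Lemma \ref{lem:energy}, the limit of
\[I_T(\nu_n-\nu_0)=2I_T(\nu_n)+2I_T(\nu_0)-4I_T\big((\nu_n+\nu_0)/2\big)\]
is at most $2^{3-m}r_0$ when $T\geq2mr_0$. Since the left side increases with $T$, we conclude that for all fixed $n$ and $T$,
\begin{equation}\label{L2}
\lim\int_0^T\sum_{D\text{ of level }s}\big(\nu_n(D)-\nu_0(D)\big)^2\,ds=0.
\end{equation}
Similarly, a disc $D$ of fixed level $s$ satisfies $s\,\nu_0(D)^2\leq I_s(\nu_0)+2r$. Hence
\begin{equation}\label{small}
\mu(D)^2\leq2r_0/s.
\end{equation}

\emph{Step 2: clustering.} A \emph{vertex} $\zeta$ is a coordinate $\sigma\in\PGL_2(K_v)$ on $\PP^1$, taken up to postcomposition with $\PGL_2(\cO\cap K_v)$. Its \emph{depth} is $v(\det\sigma)$, for a primitive integral matrix $\sigma$. Its \emph{directions} are the residue classes in this coordinate. At a vertex of depth $s$, each direction is either a set $\{\lambda(\cdot,a)>s\}$ or the complement of $D(a,s)$, with $a\in\PP^1(K_v)$. On the supports of $\nu_0$ and $\nu_1$, the function $\lambda(\cdot,a)$ takes values in $\frac1{d!}\mathbb Z\cup\{\infty\}$. So \eqref{L2} shows that $\mu_1$ and $\mu$ agree on the directions at any vertex of bounded depth. For such a vertex, let $\alpha(\zeta)$ be the infimum of $\mu(Y)$, where $Y$ runs over the complements of boundedly many directions at $\zeta$. We claim that $\alpha(\zeta)=0$.

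Write $F$ in the coordinate $\zeta$ on the source. It becomes a pair of integral forms whose resultant has valuation $r+d^2s$. Choose a basis of the saturation of the lattice that they span. This defines a coordinate on the target, and hence a vertex $\phi(\zeta)$. Comparing resultants shows that its depth is at most $r+ds$. In these two coordinates, the forms defining $\phi$ have linearly independent reductions. After removing their common factor, we obtain a map $\bar\phi$ of some degree $d_\zeta\geq1$. Outside the at most $d$ directions given by the roots of the common factor, $\phi$ acts on directions by $\bar\phi$, and every point has at most $d_\zeta$ preimages there, counting multiplicities. Since $\mu_1=\mu$ on directions, it follows that
\[\alpha(\zeta)\leq(d_\zeta/d)\,\alpha(\phi(\zeta)).\]

Given two distinct vertices, there is a direction at each such that the two directions cover $\PP^1$. Hence the values of $\alpha$ on finitely many distinct vertices add up to at most $1$. If $\alpha(\zeta)>0$, the orbit of $\zeta$ must therefore fall into a cycle, and $d_\xi=d$ for every $\xi$ in that cycle. Then an iterate of $\phi$ has good reduction in the coordinate $\xi$. A map of degree at least two has good reduction whenever an iterate does \cite[Theorem B]{Ben}, so this contradicts our hypothesis. The claim follows.

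The $K_v$-points of a direction $\{\lambda(\cdot,a)>s\}$ lie in $D(a,s+1)$. By induction on $s$, the claim therefore gives:
\begin{equation}\label{tight}
\begin{gathered}\text{for each integer $s\geq1$ and each $\epsilon>0$, some union of boundedly}\\ \text{many discs of level $s$ has $\mu$-measure at least $1-\epsilon$.}\end{gathered}
\end{equation}
So our counterexamples satisfy (1). They must violate (2), and from now on $X$ consists of consecutive points of an orbit.

We also deduce that
\begin{equation}\label{equal}
\mu_n(Y)=\mu(Y)\quad\text{if $n$ is fixed and $Y$ is any union of discs of a fixed level $s$.}
\end{equation}
Indeed, by \eqref{L2} there are levels in $[s,s+1]$ at which $\sum_D(\nu_n(D)-\nu_0(D))^2\to0$. By \eqref{tight}, boundedly many discs of that level carry all but $\epsilon$ of $\mu$, and hence of $\mu_n$. The two measures agree on each of these discs, and each is contained in $Y$ or disjoint from it.

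\emph{Step 3: separability.} By \eqref{tight}, there is a disc $D$ of level $2r_0+1$ with $\mu(D)>0$. If $\phi$ is inseparable, the strengthened form of \eqref{lip} shows that $\phi^n(D)$ lies in a disc of level $2r_0+1+n$. This disc has measure at least $\mu(D)$, since $X$ is a segment of an orbit. For large $n$ this contradicts \eqref{small}.

\emph{Step 4: pulling back discs.} It remains to rule out a solution $W$ of \eqref{W}. We recall that a power series $\sum c_iz^i$ converging on $\{v(z)\geq s'\}$ maps it onto the disc $\{v(z-c_0)\geq s\}$, where $s=\min_{i\geq1}(v(c_i)+is')$. The degree of this map is the largest index attaining the minimum. As a function of $s'$, the number $s$ is increasing and concave, and its left derivative is this degree.

By Lemma \ref{lem:poles}, the section $W$ has $2m$ zeros $\beta_i$ and no poles. Put $w(x)=\frac1m\sum_i\lambda(x,\beta_i)\geq0$. Given $x$, use $\PGL_2(\cO)$ on the source and the target to move both $x$ and $\phi(x)$ to $0$. Then $\phi=P/Q=\sum_{i\geq1}c_iz^i$, and \eqref{W} gives $w(\phi(x))=w(x)+v(c_1)$. Both $Q(0)$ and some coefficient of $P$ have valuation at most $r_0$. So the series converges on $D(x,r_0+1)$, and maps it onto a disc of level at most $s_0=r_0+d(r_0+1)$. Hence, for rational $s\geq s_0$, some disc $D(x,s')$ is mapped onto $D(\phi(x),s)$, with $s\leq v(c_1)+s'$. Iterating, and using \eqref{lip}, we find:
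\begin{itemize}
\item[($*$)] If $\phi^n(x)=y$ and $s\geq s_0+w(y)$ is rational, then $\phi^n$ is given by a power series mapping a disc $D(x,s')$ onto $D(y,s)$, where $s-w(y)+w(x)\leq s'\leq s+2nr_0$.
\end{itemize}

By \eqref{small} and \eqref{tight}, there is a disc of bounded level and positive measure containing no $\beta_i$. On it $w$ is equal to a bounded constant $w_0$. By the same two facts, it contains discs $D_1\supset D_2\supset D_3$ of fixed integer levels $s_1<s_2<s_3$, with $s_1\geq s_0+w_0$, such that
\[\mu(D_1\smallsetminus D_2)>0,\qquad\mu(D_2\smallsetminus D_3)>0,\qquad\mu(D_3)>0.\]
Since $X$ is a segment of an orbit, there are a bounded $n\geq1$ and a point $x\in D_3$ with $\phi^n(x)\in D_3$. Put $f=\phi^n$. By ($*$), $f$ maps some disc $D'\subseteq D_3$ onto $D_3$. Use $\PGL_2(\cO)$ to center $D_3$ at $0$. Since $w$ is constant on $D_3$, equation \eqref{W} shows that $v(f_x)=0$ throughout $D'$.

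If $f$ has degree one on $D'$, then $D'=D_3$ and $\mu_n(D_3)=d^{-n}\mu(D_3)$. This contradicts \eqref{equal}. So the degree is at least two. Then $f(z)-z$ has the same Weierstrass degree on $D'$, so $f$ has a fixed point $z_0\in D'$. Let $D_*\subseteq D'$ be the smallest disc about $z_0$ on which $f$ has degree at least two. As $v(f_x(z_0))=0$, we have $f(D_*)=D_*$. Thus $f^l$ has degree at least $2^l$ on $D_*$.

Fix $l$ with $2^l>s_3-s_1$. By ($*$), $f^l$ maps discs $D_i'$ about $z_0$, of bounded levels $s_i'$, onto the $D_i$. These discs contain $D_*$, so $s_3'-s_1'\leq2^{-l}(s_3-s_1)<1$. Each of $D_1'\smallsetminus D_2'$, $D_2'\smallsetminus D_3'$ and $D_3'$ has positive $\mu_{nl}$-measure, since its image contains $D_1\smallsetminus D_2$, $D_2\smallsetminus D_3$ or $D_3$, respectively. By \eqref{equal}, these three sets contain points $y_1,y_2,y_3$ of $X$. But then
\[s_1'\leq\lambda(y_1,y_3)<s_2'\leq\lambda(y_2,y_3)<s_3'.\]
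Since $X\subset\PP^1(K_v)$, this puts two distinct integers in an interval of length less than one, a contradiction.
\end{proof}

The global part of the argument is an estimate for an interpolation determinant. It involves no dynamics.

\begin{lemma}\label{lem:det}
Let $E\geq6$ and $J\geq1$ be integers, let $X\subset K$ have $N=JE$ elements, and let $S$ be a finite set of places. For a disc $D$, put $n_D=\#(X\cap D)$. Suppose that the square matrix with entries $x^a(x')^l$, for $x\in X$, $0\leq a<J$ and $0\leq l<E$, is non-singular. Then
\[\frac1N\sum_{v\in S}\ \sum_{n_D\geq2E^2}n_D\leq24\max_{x\in X}h(x)+8\gen+4\#S+\frac4{NE^2}\sum_{v\notin S}\ \sum_{x\neq y\in X}\lambda_v(x,y),\]
where $D$ runs over the discs at $v$ of all positive integer levels.
\end{lemma}
\begin{proof}
Let $\omega_0\leq\omega_1\leq\cdots$ list the weights $a+l$ of the pairs $(a,l)$ with $a\geq0$ and $0\leq l<E$, and put $f(n)=\sum_{i<n}\omega_i$. At most $E\omega+1$ pairs have weight at most $\omega$, and exactly $E(\omega+1)-E(E-1)/2$ do when $\omega\geq E$. So $\omega_i\geq i/E$ for all $i$, and $\omega_i\geq i/E+(E-3)/2$ for $i\geq E^2$. Therefore
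\begin{equation}\label{f}
f(n)\geq\frac{n(n-1)}{2E}\ \text{ for all }n,\qquad f(n)\geq\frac{n(n-1)}{2E}+\frac{nE}8\ \text{ for }n\geq2E^2.
\end{equation}

Let $t$ be a uniformizer at $v$. Consider points $(u_i,y_i)\in k[[t]]^2$, $1\leq i\leq n$, with the $u_i$ distinct and $v(y_i-y_j)\geq v(u_i-u_j)$. Let $P_1,\dots,P_n\in k[[t]][u,y]$ have degree less than $E$ in $y$. We claim that
\begin{equation}\label{tree}
v\big(\det P_j(u_i,y_i)\big)\geq\sum_Df\big(\#\{i:u_i\in D\}\big).
\end{equation}
By Laplace expansion, we may assume that $n\geq2$ and that all $u_i$ are congruent modulo $t$. Substitute $(u,y)=(u_1+t\tilde u,\,y_1+t\tilde y)$ and expand in monomials. The determinant becomes an integral combination of determinants of the same kind at the points $(\tilde u_i,\tilde y_i)$. Each non-zero term involves $n$ distinct monomials, so its coefficient is divisible by $t^{f(n)}$. The claim follows by induction on $\max_{i\neq j}v(u_i-u_j)$.

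Now $\Delta=\det(x^a(dx)^l)$ is a non-zero $\ell$-fold differential, where $\ell=N(E-1)/2$. So $\sum_vv(\Delta)=\ell(2\gen-2)$. At a place $v$, put $u=x$ if $v(x)\geq0$. Otherwise put $u=1/x$, and multiply the row of $x$ by $u^{J+2E}$. Up to sign, all entries become monomials in $u$ and $du/dt$, so they are integral. If $v\in S$, also multiply the column $(a,l)$ by $t^l$. The operator $t\,d/dt$ does not decrease valuations, so after Laplace expansion along residue classes we may apply \eqref{tree} with $y=t\,du/dt$. Summing over all places gives
\[\ell(2\gen-2)\geq-(J+2E)\sum_{x\in X}h(x)-\ell\,\#S+\sum_{v\in S}\sum_Df(n_D).\]
At each place, $\sum_Dn_D(n_D-1)=\sum_{x\neq y}\lambda_v(x,y)$. The sum of this quantity over all places is $2(N-1)\sum_xh(x)$. Since $(N-1)/E\geq J-1$, inequality \eqref{f} yields
\[\frac E8\sum_{v\in S}\ \sum_{n_D\geq2E^2}n_D\leq(2E+1)\sum_{x\in X}h(x)+\ell(2\gen+\#S)+\frac1{2E}\sum_{v\notin S}\sum_{x\neq y}\lambda_v(x,y).\]
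Divide by $NE/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Suppose that there is a sequence of triples $(K,\phi,b)$, with $d$ and $\gen$ fixed, along which $\hh(b)/h(\mphi)\to0$. In this proof $o(1)$ refers to this sequence, and implied constants depend only on $d$ and $\gen$. Choose segments $\cX=\{x_0,\dots,x_L\}$ of the orbits, with $x_{i+1}=\phi(x_i)$ and $L\to\infty$, such that $\max_i\hh(x_i)=o(h(\mphi))$. We may assume that $\cX$ avoids the at most $2d$ points where the local degree of $\phi$ exceeds $d/d_s$. Conjugating over $K$, we arrange that $x_0,x_1,x_2\in k$ and $\infty\notin\cX$.

The $2d+1$ linear conditions $\phi(x_i)=x_{i+1}$, $0\leq i\leq2d$, determine the coefficients of $\phi$ up to a scalar. So $\phi$ is defined over $k(Y)$, where $Y=\{x_0,\dots,x_{2d+1}\}$. In particular, $Y$ is not constant. Replacing $K$ by $K^{q(Y)}$, which scales all heights by the same factor, we may assume that
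\begin{equation}\label{nonp}
x_i'\neq0\quad\text{for some }i\leq2d+1.
\end{equation}
Let $H=\max_{y\in Y}h(y)$. Cramer's rule gives $h(\mphi)\ll h(\phi)\ll H$. Hence $\sum_vr_v\ll H$, and $h(x)\ll H$ for all $x\in\cX$. By (G3) and Lemma \ref{lem:energy}, every subset $X\subseteq\cX$ with $N$ elements satisfies
\begin{equation}\label{global}
\sum_v\max\{\cE_v(X),0\}\leq\sum_v\big(\cE_v(X)+\epsilon_Nr_v\big)\ll(\epsilon_N+o(1))H,
\end{equation}
uniformly in $X$.

\emph{Step 1: there are many bad places.} Let $\Sigma$ be the set of places at which $\phi$ does not have potentially good reduction. It contains the poles of $\mphi$, so it is not empty. For $v\notin\Sigma$, by (G1), $g_v$ is equal to $\lambda_v$ in a coordinate of good reduction. So $g_v$ is non-negative, satisfies the ultrametric inequality, and does not decrease when $\phi$ is applied to both arguments.

Fix $i<j\leq2d+1$, and let $X=\{x_{i+l(j-i)}:0\leq l<N\}$ with $N\geq2$. Then $\cE_v(X)\geq g_v(x_i,x_j)/2$ for $v\notin\Sigma$. Since $N$ is arbitrary, \eqref{global} shows that
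\[\sum_{v\notin\Sigma}g_v(x_i,x_j)=o(H).\]
If $u$ is a cross-ratio of four points of $Y$, then the integers $v(u)$ and $v(1-u)$ are signed sums of four of the numbers $g_v(x_i,x_j)$. So $u$ takes a value in $\{0,1,\infty\}$ at no more than $\#\Sigma+o(H)$ places. By Lemma \ref{lem:abc} and \eqref{nonp}, we get $H/2\leq2\gen+\#\Sigma+o(H)$. As $\#\Sigma\geq1$, we conclude that $H\ll\#\Sigma$.

Consequently there is an integer $r_0\ll1$ such that $r_v\leq r_0$ for at least three quarters of the places in $\Sigma$. Furthermore, given $M$, if $N$ is large in terms of $M$ and we are far enough along the sequence, then \eqref{global} gives
\begin{equation}\label{markov}
\sum_v\max\{\cE_v(X),0\}\leq\frac{\#\Sigma}{4M}\qquad\text{for all }X\subseteq\cX\text{ with }\#X\geq N.
\end{equation}
For each such $X$, at least half of the places in $\Sigma$ satisfy both $r_v\leq r_0$ and $\cE_v(X)\leq1/M$.

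\emph{Step 2: the orbit satisfies a differential equation.} Let $R$ be a positive integer, and take $M=M(d,r_0,R)$ from Proposition \ref{prop:local}. Choose $E\geq6$ so large that \eqref{markov} holds with $N=8ME^2$, and put $J=8ME$. Let $S=\{v:r_v>0\}\supseteq\Sigma$, and let $X\subseteq\cX$ be any subset with $N$ elements.

For at least half of the places in $\Sigma$, some $M$ discs of level $R$ cover $N/2$ points of $X$. Those of the discs with $n_D<2E^2$ account for at most $N/4$ points. So at each level $1,\dots,R$, at least $N/4$ points lie in discs with $n_D\geq2E^2$. The left side of the inequality in Lemma \ref{lem:det} is therefore at least $R\,\#\Sigma/8$. On the right side, the last term equals $32M\sum_{v\notin S}\cE_v(X)$, which is at most $8\#\Sigma$ by \eqref{markov}. The other terms are $\ll H\ll\#\Sigma$, with constants independent of $R$.

We now fix $R$ so large that the inequality fails. This also fixes $E$ and $J$. By Lemma \ref{lem:det}, the matrix is singular for every such $X$. Hence there is a non-zero $P\in K[x,y]$, with $\deg_xP<J$ and $\deg_yP<E$, which vanishes at all the points $z_i=(x_i,x_i')$, $0\leq i\leq L$.

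\emph{Step 3: the equation is trivial.} Apply \eqref{markov} again, now with $X=\cX$ and $M=M(d,r_0,E^3)$. By Proposition \ref{prop:local}(2), far enough along the sequence, $\phi$ is separable and \eqref{W} has no non-zero solution over $\bar K$ with $1\leq m\leq E^3$.

The rational map
\[\Phi(x,y)=\big(\phi(x),\ \phi_x(x)\,y+\phi_t(x)\big)\]
sends $z_i$ to $z_{i+1}$. Let $C$ and $C'$ be irreducible components of the curve $P=0$ over $\bar K$. If $C$ is a vertical line, or if $\Phi$ does not map $C$ into $C'$, then only boundedly many $i$ have $z_i\in C$ and $z_{i+1}\in C'$, by B\'ezout's theorem. The number of components is bounded and $L\to\infty$. So some non-vertical components form a cycle under $\Phi$, and their union $Z$ contains some $z_i$.

Let $y_1,\dots,y_e$ be the distinct roots of the equation of $Z$ in an algebraic closure of $\bar K(x)$. Let $q$ be the largest of their inseparable degrees over $\bar K(x)$; thus $e,q<E$. Since $\phi_x\neq0$, the $e$ elements $\phi_xy_i+\phi_t$ are distinct. So they are all the roots of the equation of $Z$ above $\phi(x)$. If $e\geq2$, then
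\[W=\prod_{i\neq j}(y_i-y_j)^q\in\bar K(x)^*\]
satisfies \eqref{W} with $m=qe(e-1)\leq E^3$, which is impossible. So $e=1$, and $V=y_1^q\in\bar K(x)$ satisfies
\[V\circ\phi=\phi_x^q\,V+\phi_t^q.\]
If $q>1$, then $V$ is not a $p$-th power, so $V_x\neq0$. Differentiating in $x$ shows that $W=V_x$ satisfies \eqref{W} with $m=q-1$, which is again impossible.

Thus $q=1$, and $V$ is a polynomial of degree at most two by Lemma \ref{lem:poles}. For $i<L$ we have
\[x_{i+1}'-V(x_{i+1})=\phi_x(x_i)\big(x_i'-V(x_i)\big),\]
and $\phi_x(x_i)\neq0$ by the choice of $\cX$. The Riccati equation $x_i'=V(x_i)$ holds for one $i$, and hence for all $i$. So $V$ vanishes at the three constants $x_0,x_1,x_2$, and $V=0$. Then $x_i'=0$ for every $i$, contradicting \eqref{nonp}.
\end{proof}

\end{document}
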